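\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

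\title[Relative GIT over quasi-projective varieties]
{Relative Geometric Invariant Theory over Quasi-Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:Y\to X$ be an equivariant projective morphism, $L$ an ample
linearization on $X$ and $M$ a relatively ample one on $Y$. Hu asserted that,
for large $n$, the semistable points of $\pi^*L^n\otimes M$ lie over those of
$L$. Schmitt showed that this can fail when $X$ is only quasi-projective. We
find the optimal replacement for the semistable locus of $L$, both for
arbitrary and for surjective $\pi$, and obtain necessary and sufficient
conditions for Hu's theorem. We then show that the semistable locus upstairs
need not become independent of $n$, even when $\pi$ is the identity of a smooth
variety with a free $\C^*$-action. For this we construct a big Cartier divisor
on a smooth complex projective variety whose diminished base locus is not
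closed.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{say}\label{say:setup}
{\sl Motivation: comparing stabilities}.
Let $\rho:G'\to G$ be a surjection of complex reductive groups with kernel
$G_0$, and let $\pi:Y\to X$ be a $\rho$-equivariant projective morphism of
quasi-projective varieties. Given an ample $G$-linearized line bundle $L$ on
$X$ and a $\pi$-ample $G'$-linearized line bundle $M$ on $Y$, put
$$L_n=\pi^*L^n\otimes M .$$
To build a moduli space over $X^{ss}(L)\git G$ as a quotient of $Y$, one wants
to know the semistable points of $L_n$ for large $n$. The main theorem of Hu
\cite[Theorem 5.4]{Hu} asserts that
\begin{equation}\label{eq:hu}
Y^{ss}(L_n)\subset Y^{ss}_{G_0}(M)\cap\pi^{-1}(X^{ss}(L))
\qquad\text{for } n\gg0,
\end{equation}
and that the stable loci satisfy the opposite inclusion. Here
$Y^{ss}_{G_0}(M)$ is the union of the $G_0$-semistable loci of the fibers. When
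$X^{ss}(L)=X^s(L)$ the theorem asserts equality, so that $Y^{ss}(L_n)$ does not
depend on $n\gg0$.

For projective $X$ and $G'=G$ this is due to Reichstein \cite{Rei}. For
quasi-projective $X$, Schmitt \cite{Sch} gave a counterexample to
\eqref{eq:hu}. Over an affine base there is a Hilbert--Mumford criterion, due to
Gulbrandsen, Halle and Hulek \cite{GHH}, and there are only finitely many
semistable loci, by Halle, Hulek and Zhang \cite{HHZ}. Recently Hamilton,
Hoskins and Jackson \cite{HHJ} constructed relative quotients over any open
subset of $X$ that has a good quotient. To our knowledge the following has
remained unanswered.

\medskip\noindent
{\bf Question.} For which $(X,L)$ is \eqref{eq:hu} true, and what replaces it
in general? Is $Y^{ss}(L_n)$ at least independent of $n\gg0$?
\end{say}

\begin{say}
{\sl The comparison theorems}.
The answer involves two enlargements of the semistable locus,
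$$X^{ss}(L)\subset X^{ns}(L)\subset X^{as}(L).$$
A point $x$ is {\it arc semistable}, $x\in X^{as}(L)$, if it satisfies the
Hilbert--Mumford inequality for every $g\in G(\C((t)))$ such that $gx$ has a
limit in $X$. It is {\it nearly semistable}, $x\in X^{ns}(L)$, if for some
linearized vector bundle $\cE$ and infinitely many $n$ the bundle
$\cE\otimes L^n$ has an invariant section that is nonzero at $x$. In Part I we
prove the following.
\begin{enumerate}
\item The inclusion \eqref{eq:hu} always holds with $X^{as}(L)$ in place of
$X^{ss}(L)$, and no smaller subset of $X$ works for all $(Y,M)$ (Theorem
\ref{thm:main}).
\item Hence \eqref{eq:hu} holds for all $(Y,M)$ if and only if
$X^{as}(L)=X^{ss}(L)$. The semistable and stable loci of $L_n$ are then given by
an exact formula, whether or not $X^{ss}(L)=X^s(L)$ (Corollary
\ref{cor:criterion}).
\item Let $X$ be smooth, $Y$ irreducible and $\pi$ surjective. A semistable
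point of $L_n$ stays semistable for all larger $n$ if and only if it lies over
$X^{ns}(L)$ (Theorem \ref{thm:limit}).
\item For smooth $X$, the inclusion \eqref{eq:hu} holds for all such surjective
$(Y,M)$ if and only if $X^{ns}(L)=X^{ss}(L)$. The loci $Y^{ss}(L_n)$ are
eventually constant for all of them if and only if $X^{ns}(L)$ is open. The
first criterion extends to singular $X$ (Corollary \ref{cor:surjective}).
\end{enumerate}
\end{say}

\begin{say}
{\sl Infinitely many quotients}.
In Part II we answer the last part of the Question in the negative. For every
nontrivial connected reductive group there is an example with $X$ smooth, the
action free, $\pi$ the identity and $X^{ss}(L)=X^s(L)\neq\emptyset$, in which
the $L_n$ give infinitely many non-isomorphic quotients (Theorem
\ref{thm:infinite}).

For a principal bundle over a smooth projective variety, $X^{ns}(L)$
corresponds to the complement of the diminished base locus $\B_-(D)$ of a
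{\it Cartier} divisor. Lesieutre \cite{Les} found $\R$-divisors for which
$\B_-$ is not closed, but they are irrational and so do not define
linearizations. We show that the diminished base locus of any $\R$-divisor with
algebraic coefficients can be reproduced inside that of a big Cartier divisor
(Theorem \ref{thm:transfer}). This gives a big Cartier divisor with non-closed
$\B_-$. We know of no earlier example in characteristic zero.
\end{say}

\medskip\noindent
{\bf Acknowledgements.}
Several ideas below come from earlier work. Arcs occur in Mumford's proof of
the numerical criterion \cite{GIT}, and were used as test objects by Donaldson
\cite{Don} and by Dervan and Reboulet \cite{DR}. Dervan \cite{Der} proved that
the resulting semistability is constructible in the setting of pairs of
representations. Proposition \ref{prop:finite} is an arc version of the
finiteness theorems of \cite{DH,Res,HHZ}. The content of \S4 is essentially
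known from \cite{GHH,HHJ}. Lemma \ref{lem:multiplier} is an equivariant form of
an argument in \cite[\S2]{ELMNP}; see also \cite[Ch.~V]{Nak}. The dictionary of
\S7 is in the spirit of \cite{HK,Hau}. Cutkosky \cite{Cut} and Nakayama
\cite{Nak} used split projective bundles over abelian varieties to obtain
irrational behavior from integral divisors, and Lemma \ref{lem:abelian} adapts
the Hermite--Sylvester method of locating real roots by quadratic forms.

\bigskip
\begin{center}
{\bf I. Comparison of Stabilities}
\end{center}

\section{Limit semistable loci}

\begin{say}
We work over $\C$. A variety is a reduced quasi-projective scheme, and points
are closed points. The groups $G$ and $G'$ are connected and reductive. On a
normal $G$-variety every line bundle has a linearizable power \cite{KKLV}.

We fix $G$, $X$ and $L$ as in \ref{say:setup}, and call a triple $(\rho,\pi,M)$
as there a {\it datum} over $X$. A datum is {\it surjective} if $Y$ is
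irreducible and $\pi(Y)=X$. We also use $L_n$ for rational $n$, as a fractional
linearization.
\end{say}

\begin{say}
Let $N$ be any linearized line bundle on $Y$. For a section $s$, write $Y_s$
for its nonvanishing locus. Following \cite[Definition 1.7]{GIT}, $Y^{ss}(N)$ is
the union of the {\it affine} sets $Y_s$, where $s$ is an invariant section of a
positive power of $N$. A semistable point is stable if its stabilizer is finite
and its orbit is closed in $Y^{ss}(N)$, or equivalently in one such $Y_s$
\cite[Amplification 1.11]{GIT}. Two elementary facts will be used often.
\begin{itemize}
\item[(A)] If $Y_s$ is affine, so is $Y_{ss'}$ for any section $s'$ of any line
bundle.
\item[(B)] Let $s$ be an invariant section of $N$, and $u$ an invariant section
over $Y_s$ of a linearized vector bundle $\cE$. For all large $c$, the section
$us^c$ extends to an invariant section of $\cE\otimes N^c$ that vanishes outside
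$Y_s$.
\end{itemize}
In (B), invariance of the extension can be checked pointwise because $Y$ is
reduced.
\end{say}

\begin{lem}\label{lem:convex}
Fix a datum over $X$.
\begin{enumerate}
\item Let $a\le b<c$ be rational. If $y$ is semistable (resp.\ stable) for $L_a$
and semistable for $L_c$, then it is semistable (resp.\ stable) for $L_b$.
\item There is $n_0$ such that the sequences $Y^{ss}(L_n)$ and $Y^s(L_n)$ are
decreasing for integers $n\ge n_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s$ and $s'$ be invariant sections of powers of $L_a$ and $L_c$ that are
nonzero at $y$, with $Y_s$ affine. Some product $s^is'^j$ with $i>0$, $j\ge0$ is
a section of a power of $L_b$. Its nonvanishing locus is an invariant affine
neighborhood of $y$ in $Y_s$. This proves (1).

Since $Y$ is noetherian, the union of the $Y^{ss}(L_n)$, $n\ge1$, equals the
union over $1\le n\le n_0$ for some $n_0$. If $n\ge n_0$ and
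$y\in Y^{ss}(L_{n+1})$, then $y\in Y^{ss}(L_a)$ for some $a\le n$. So
$y\in Y^{ss}(L_n)$ by (1). The stable case is the same.
\end{proof}

\begin{say}
Let $Y^{ss}_\infty$ and $Y^s_\infty$ be the intersections of these two
decreasing sequences. Thus $y\in Y^{ss}_\infty$ if and only if $y$ is semistable
for infinitely many of the $L_n$, $n\ge1$, and similarly for $Y^s_\infty$.
\begin{itemize}
\item[(C)] An open set $U\supset Y^{ss}_\infty$ contains $Y^{ss}(L_n)$ for
$n\gg0$.
\end{itemize}
Indeed, otherwise some irreducible component of $Y\setminus U$ meets every
$Y^{ss}(L_n)$ with $n\ge n_0$. By Baire's theorem it then meets their
intersection.
\end{say}

\begin{say}\label{say:Gbar}
Choose a closed embedding $G\subset SL_k$, and let $\overline G$ be the
normalization of the closure of $G$ in $\PP(\End(\C^k)\oplus\C)$. The group $G$
acts on $\overline G$ by left multiplication. The bundle $\cO(1)$ on
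$\overline G$ is ample and linearized, and the last coordinate is an invariant
section $z$ with $\overline G_z=G$.
\end{say}

\section{Arcs and a finiteness theorem}

\begin{say}
Put $R=\C[[t]]$ and $K=\C((t))$. An {\it arc} at $x\in X$ is an element
$g\in G(K)$ such that $gx\in X(K)$ extends to a morphism
$\gamma:\Spec R\to X$. The image of the closed point is the {\it limit} of the
arc. Let $N\in\Pic^G(X)$ and $0\ne e\in N_x$. Then $ge$ is a nonzero rational
section of $\gamma^*N$, and we set
$$\mu^N(x,g)=\ord_t(ge).$$
This weight is additive in $N$ and compatible with equivariant pullback. For a
one-parameter subgroup it is Mumford's weight.
\end{say}

\begin{defn}
The set $X^{as}(N)$ of {\it arc semistable} points consists of those $x$ with
$\mu^N(x,g)\ge0$ for every arc $g$ at $x$.
\end{defn}

If $s$ is an invariant section of $N^m$ with $s(x)\neq0$, then
$m\mu^N(x,g)=\ord_t\gamma^*s$. Hence $X^{ss}(N)\subset X^{as}(N)$.

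\begin{say}\label{say:graph}
Let $S\subset X$ be smooth, irreducible and locally closed. Take the closure in
$\overline G\times S\times X$ of the graph of the action map $G\times S\to X$,
and let $\Gamma_S$ be its normalization. Let $p:\Gamma_S\to S$ and
$q:\Gamma_S\to X$ be the projections. The open set $\{z\neq0\}$ of $\Gamma_S$ is
$G\times S$. Let $E_1,\dots,E_r$ be the components of $\{z=0\}$.

The linearization of $N$ identifies $p^*N$ with $q^*N$ over $G\times S$. This
gives a rational section $\sigma_N$ of $q^*N\otimes p^*N^{-1}$, with
$$\dv\sigma_N=\sum_j w_j(N)E_j$$
for certain homomorphisms $w_j:\Pic^G(X)\to\Z$. The map
$\Gamma_S\to S\times X$ is proper. So arcs $g$ at $x\in S$ correspond to
morphisms $\delta:\Spec R\to\Gamma_S$ that send the generic point into
$G\times\{x\}$, and
$$\mu^N(x,g)=\ord_t\delta^*\sigma_N .$$
Taking $S=\{x\}$, we see that every point of $\overline{Gx}$ is the limit of an
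arc at $x$.
\end{say}

\begin{prop}\label{prop:finite}
Every $G$-variety $X$ has a finite partition into locally closed subsets $S$,
each with a finite set $\cW_S$ of homomorphisms $\Pic^G(X)\to\Z$, such that for
all $x\in S$ and all $N\in\Pic^G(X)$,
$$x\in X^{as}(N)\iff w(N)\ge0\ \text{ for all } w\in\cW_S .$$
In particular the sets $X^{as}(N)$ are constructible and finite in number.
\end{prop}

\begin{proof}
By noetherian induction it suffices to treat a dense open subset of a given $S$
as in \ref{say:graph}. The formation of $\Gamma_S$ commutes with shrinking $S$.
By Chevalley's theorem we may assume that each
$E_j^\circ=E_j\setminus\bigcup_{i\neq j}E_i$ maps onto $S$. By generic flatness
we may assume that the fibers of $p$ have pure dimension $\dim G$, and that
those of $E_j\to S$ have dimension $\dim G-1$. Then $G\times\{x\}$ is dense in
$p^{-1}(x)$ for every $x\in S$. Put $\cW_S=\{w_1,\dots,w_r\}$.

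If all $w_j(N)\ge0$, then $\sigma_N$ is regular because $\Gamma_S$ is normal. So
$S\subset X^{as}(N)$.

Suppose that $w_j(N)<0$, and let $x\in S$. Choose a point of
$E_j^\circ\cap p^{-1}(x)$. The section $\sigma_N^{-1}$ is regular near this
point and vanishes at it. By density there is $\delta:\Spec R\to p^{-1}(x)$ that
sends the closed point there and the generic point into $G\times\{x\}$. The
corresponding arc at $x$ has negative weight.
\end{proof}

\section{The comparison theorem: over the semistable locus}

\begin{defn}
Given a datum, let $Y^{ss}(L,M)$ be the set of $y\in\pi^{-1}(X^{ss}(L))$ such
that $\mu^M(y,\lambda)\ge0$ for every nontrivial one-parameter subgroup
$\lambda$ of $G'$ for which $\lim_{t\to0}\rho(\lambda(t))\pi(y)$ exists in
$X^{ss}(L)$. Define $Y^s(L,M)$ in the same way, with strict inequality.
\end{defn}

If $\pi(y)$ is stable, this limit exists in $X^{ss}(L)$ exactly when $\lambda$
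lies in $G_0$. So over $X^s(L)$ these two sets are the fiberwise loci
$Y^{ss}_{G_0}(M)$ and $Y^s_{G_0}(M)$ that appear in \cite{Hu}.

\begin{say}\label{say:GHH}
We recall \cite[Theorem 3.3 and Proposition 2.6]{GHH}. Let a reductive group act
on an equivariant projective morphism $U\to S$ of varieties, with $S$ affine.
Let $N$ be an ample linearization on $U$. Then $y\in U$ is semistable (resp.\
stable) if and only if $\mu^N(y,\lambda)\ge0$ (resp.\ $>0$) for every nontrivial
one-parameter subgroup $\lambda$ such that $\lambda(t)y$ has a limit in $U$. The
quotient of $U^{ss}(N)$ is projective over the affine quotient of $S$.
\end{say}

\begin{prop}\label{prop:overss}
For every datum and all $n\gg0$,
\begin{align*}
Y^{ss}(L_n)\cap\pi^{-1}(X^{ss}(L))&=Y^{ss}(L,M),\\
Y^{s}(L_n)\cap\pi^{-1}(X^{ss}(L))&=Y^{s}(L,M).
\end{align*}
Moreover $Y^{ss}(L,M)\git G'$ is an open subset of $Y^{ss}(L_n)\git G'$, and it
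is projective over $X^{ss}(L)\git G$.
\end{prop}

\begin{proof}
Cover $X^{ss}(L)$ by finitely many affine sets $X_s$ with
$s\in H^0(X,L^d)^G$. Fix one of them and put $U=\pi^{-1}(X_s)$. The set $X_s$ is
the preimage of an open subset of $X^{ss}(L)\git G$. So a limit in $X^{ss}(L)$
of an orbit in $X_s$ lies in $X_s$. By \ref{say:GHH},
$$U^{ss}(M)=U\cap Y^{ss}(L,M),\qquad U^{s}(M)=U\cap Y^{s}(L,M).$$
On $U$, multiplication by $s^n$ identifies $M^d$ with $L_n^d$. Restricting
sections and using (A), we get $Y^{ss}(L_n)\cap U\subset U^{ss}(M)$ for all $n$.

Conversely, cover $U^{ss}(M)$ by finitely many affine sets $U_u$ with
$u\in H^0(U,M^{dm})^{G'}$. By (B), for large $n$ each $us^{mn}$ extends to an
invariant section of $L_n^{dm}$ whose nonvanishing locus is $U_u$. This gives
the first equality. It also shows that the same affine sets $U_u$ test
stability, and serve as charts of the quotient, for both $(U,M)$ and $(Y,L_n)$.
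The second equality and the openness follow. Finally, $Y^{ss}(L,M)\git G'$ is
quasi-projective, and it is proper over $X^{ss}(L)\git G$ by \ref{say:GHH}.
\end{proof}

\section{The comparison theorem: general case}

We now determine over which other points of $X$ semistable points can lie.

\begin{thm}\label{thm:main}
Let $X$ be any quasi-projective $G$-variety with an ample linearization $L$.
\begin{enumerate}
\item For every datum there is $n_1$, independent of $L$, such that
$$Y^{ss}(L_n)\subset Y^{ss}_{G_0}(M)\cap\pi^{-1}(X^{as}(L))
\qquad\text{for } n\ge n_1 .$$
\item For every $x\in X^{as}(L)$ there is a datum, with $G'=G$ and $Y$ normal
and irreducible, and a point over $x$ that is stable for all $L_n$, $n\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Proposition \ref{prop:finite} to the action of $G'$ on $Y$. Choose
$n_1>|w(M)|$ for each of the finitely many homomorphisms $w$ that occur. Since
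$w(\pi^*L)$ is an integer, the sign of $w(L_n)=nw(\pi^*L)+w(M)$ is constant for
$n\ge n_1$. So $Y^{as}(L_n)$ is independent of $n\ge n_1$.

Let $y\in Y^{ss}(L_n)$ with $n\ge n_1$, and let $g$ be an arc at $x=\pi(y)$.
Replacing $t$ by a root of $t$ multiplies weights by a positive integer. After
doing so we may lift $g$ to $g'\in G'(K)$. Since $\pi$ is proper, $g'$ is an arc
at $y$. As $y\in Y^{as}(L_{n'})$ for every $n'\ge n_1$, we have
$$n'\mu^L(x,g)+\mu^M(y,g')\ge0\qquad\text{for all } n'\ge n_1 .$$
Hence $\mu^L(x,g)\ge0$, and $x\in X^{as}(L)$. Also, $G_0$ acts trivially on
$L_x$. So invariant sections of powers of $L_n$ restrict to $G_0$-invariant
sections of powers of $M$ on $\pi^{-1}(x)$, and $y\in Y^{ss}_{G_0}(M)$.

(2) In the notation of \ref{say:graph}, take $Y=\Gamma_{\{x\}}$ and $\pi=q$. The
diagonal action on $\overline G\times X$ lifts to $Y$. The map
$Y\to\overline G\times X$ is finite, so $\pi$ is projective and the pullback $M$
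of $\cO(1)$ is $\pi$-ample.

Fix $0\ne e\in L_x$. Then $\sigma_L$ becomes the invariant rational section
$g\mapsto ge$ of $\pi^*L$. It is regular by the proof of Proposition
\ref{prop:finite} for $S=\{x\}$, because $x\in X^{as}(L)$. Thus $z\sigma_L^n$ is
an invariant section of $L_n$. Its nonvanishing locus is $G\subset Y$, which is
affine and is a single free orbit. So the point $1\in G$, which lies over $x$,
is stable for $L_n$.
\end{proof}

\begin{cor}\label{cor:criterion}
The following are equivalent.
\begin{enumerate}
\item $X^{as}(L)=X^{ss}(L)$.
\item The inclusion \eqref{eq:hu} holds for every datum.
\item For every datum and all $n\gg0$,
$$Y^{ss}(L_n)=Y^{ss}(L,M),\qquad Y^s(L_n)=Y^s(L,M).$$
\end{enumerate}
When they hold, $\pi$ induces a projective morphism
$Y^{ss}(L_n)\git G'\to X^{ss}(L)\git G$ for $n\gg0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives the equivalence of (1) and (2). The rest follows
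from Proposition \ref{prop:overss}.
\end{proof}

\begin{rem}
Condition (1) holds if $X=X^{ss}(L)$. By \ref{say:GHH} it also holds if $X$ is
equivariantly projective over an affine variety. Another case is a nonempty open
union $X$ of instability strata of a polarized projective $G$-variety, containing
its semistable locus. Indeed, the limit of an unstable point under its optimal
one-parameter subgroup stays in the same stratum \cite[\S12]{Kir}.
\end{rem}

\section{The comparison theorem: surjective morphisms}

The morphism in Theorem \ref{thm:main}(2) has image $\overline{Gx}$. For
surjective data the optimal subset of $X$ can be smaller than $X^{as}(L)$.

\begin{defn}\label{defn:ns}
Let $N\in\Pic^G(X)$. The set $X^{ns}(N)$ of {\it nearly semistable} points
consists of those $x$ with the following property: there is a linearized vector
bundle $\cE$ on $X$ such that, for infinitely many $n>0$, the bundle
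$\cE\otimes N^n$ has an invariant section $\sigma_n$ with $\sigma_n(x)\ne0$.
\end{defn}

Clearly $X^{ss}(N)\subset X^{ns}(N)$. Let $x$, $\cE$, $\sigma_n$ be as in the
definition, and let $g$ be an arc at $x$, with $\gamma=gx$. The map
$g:\cE_x\otimes K\to\gamma^*\cE\otimes K$ is invertible. So there is $c$ with
$\ord_t(ge)\le c$ for all nonzero $e\in\cE_x$. By invariance,
\begin{equation}\label{eq:order}
0\le\ord_t\gamma^*\sigma_n\le c+n\mu^N(x,g).
\end{equation}
Letting $n\to\infty$ gives $X^{ns}(N)\subset X^{as}(N)$.

\begin{say}\label{say:nu}
From here through Lemma \ref{lem:limitpoint}, $X$ is smooth and irreducible, and
$L$ need not be ample. For a rational section $s$ of a linearized vector bundle
on $X$, define a rational section of its pullback to $X\times\overline G$ by
$$\widetilde s(x,g)=g\,s(g^{-1}x).$$
It is invariant under the diagonal action, and $\widetilde s(x,1)=s(x)$. Let
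$\partial_j$ be the components of $\overline G\setminus G$. For a nonzero
rational section $s$ of a linearized line bundle $N$, put
$$\nu_j(s)=\ord_{X\times\partial_j}\widetilde s .$$
Then $\nu_j(ss')=\nu_j(s)+\nu_j(s')$. We need two further properties.
\begin{enumerate}
\item On rational functions, $\nu_j$ is either trivial or a positive multiple of
$\ord_E$, for a prime divisor $E$ on a birational model of $X$. Indeed, it is
the restriction of a divisorial valuation of $\C(X\times G)$ to a subfield
isomorphic to $\C(X)$. So its residue field has transcendence degree at least
$\dim X-1$, and Zariski's lemma \cite[Lemma 2.45]{KM} applies.
\item Suppose that $s$ is regular and $\nu_j(s)\ge-c$ for all $j$, where $c\ge0$
is an integer. Then $\widetilde sz^c$ is regular on the normal variety
$X\times\overline G$. It is therefore an invariant section of the vector bundle
$N\otimes H^0(\overline G,\cO(c))$ on $X$. This section is nonzero wherever $s$
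is.
\end{enumerate}
\end{say}

\begin{lem}\label{lem:multiplier}
Let $x\in X$, $A\in\Pic^G(X)$ and $C>0$. Suppose that for infinitely many $n>0$
there are $m\ge1$ and a nonzero $u\in H^0(X,(L^n\otimes A)^m)$ such that
$$\mult_xu\le Cm,\qquad \nu_j(u)\ge-Cm\quad\text{for all } j .$$
Then $x\in X^{ns}(L)$.
\end{lem}

\begin{proof}
Fix an integer $k>C$. Infinitely many of the given $n$ have the same residue $r$
modulo $k$. After replacing $A$ by $A\otimes L^r$, we have for infinitely many
$n$ a section $u$ of $(L^{kn}\otimes A)^m$ with the stated bounds.

Choose a smooth projective compactification $\overline X$ of $X$, not
necessarily equivariant, and extend $L$ and $A$ to it. Let $H_0$ be very ample
on $\overline X$. Fix a line bundle $H$ on $\overline X$, linearized over $X$,
such that in additive notation
$$H-K_{\overline X}-(\dim X)H_0-\tfrac1kA\quad\text{is ample.}$$
Regard $u$ as a rational section on $\overline X$, and put
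$\Theta=\frac1{km}\dv u$. Then $\Theta\sim_\Q nL+\frac1kA$ and
$\mult_x\Theta<1$. Choose an integral divisor $F$ supported in
$\overline X\setminus X$ such that $\Theta+F$ is effective.

By Nadel vanishing and Castelnuovo--Mumford regularity
\cite[Proposition 9.4.26]{Laz}, the sheaf
$$\cO(nL+H+F)\otimes\cJ(\Theta+F)$$
is globally generated. The multiplier ideal $\cJ(\Theta+F)$ is trivial at $x$,
since the multiplicity there is less than $1$ \cite[Proposition 9.5.13]{Laz}. So
there is a rational section $s$ of $L^n\otimes H$ that is regular on $X$, is
nonzero at $x$, and belongs to this sheaf. By the definition of the multiplier
ideal,
$$\ord_E(\dv s-\Theta)\ge-a_E$$
for every prime divisor $E$ over $\overline X$, where $a_E$ is its log
discrepancy.

Fix nonzero rational sections $\alpha$ of $A$ and $h$ of $H$. Then
$\phi=(s/h)^{km}\alpha^m/u$ is a rational function, and
$$\tfrac1{km}\dv\phi=(\dv s-\Theta)-\dv h+\tfrac1k\dv\alpha .$$
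By \ref{say:nu}(1), $\nu_j(\phi)/(km)$ is bounded below independently of $n$.
The same is therefore true of
$$\nu_j(s)=\frac{\nu_j(\phi)+\nu_j(u)}{km}+\nu_j(h)-\frac{\nu_j(\alpha)}k .$$
Choose an integer $c\ge0$ with $\nu_j(s)\ge-c$ for all $j$ and $n$. By
\ref{say:nu}(2), the bundle $\cE=H\otimes H^0(\overline G,\cO(c))$ satisfies
Definition \ref{defn:ns}.
\end{proof}

\begin{lem}\label{lem:descent}
Take a surjective datum, in which $M$ need not be $\pi$-ample, and let $y\in Y$.
Suppose that for infinitely many $n>0$ some power $L_n^m$, $m\ge1$, has an
invariant section $s$ with $s(y)\neq0$. Then $x=\pi(y)$ lies in $X^{ns}(L)$.
\end{lem}

\begin{proof}
Let $G'$ act on $X$ through $\rho$. If a $G'$-linearized bundle $\cE$ satisfies
Definition \ref{defn:ns}, so does its direct summand $\cE^{G_0}$, which is
$G$-linearized. We may therefore assume that $G'=G$.

Choose an irreducible closed subvariety $T\subset Y$ through $y$ such that
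$f=\pi|_T$ is surjective and generically finite. If $\dim X>0$, Bertini's
theorem gives one, by cutting $Y$ with general hypersurfaces of large degree
through $y$. If $\dim X=0$, take $T=\{y\}$. The sheaf $f_*(M^{-1}|_T)$ is
nonzero, and $f_*\cO_T$ is torsion free. So for a sufficiently ample
$A\in\Pic^G(X)$ there are nonzero sections
$$\alpha\in H^0(X,A),\qquad w\in H^0(T,f^*A\otimes M^{-1}|_T),$$
and an injection $\tau=(\tau_1,\dots,\tau_e):f_*\cO_T\to A^{\oplus e}$. None of
these is required to be invariant. For $s$ as in the statement, put
$$v=s|_T\,w^m,\qquad u_i=\tau_i(v)\in H^0(X,L^{nm}\otimes A^{m+1}).$$

We first bound the multiplicity. Choose $\Spec R\to T$, centered at $y$, along
which $w$ has finite order $c_1$. Then $v$ has order $mc_1$ along it. After
trivializing $L$ and $A$ near $x$, we get
$v\notin\mathfrak m_x^{mc_1+1}(f_*\cO_T)_x$. By the Artin--Rees lemma there is
$c_2$ such that
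$$\tau^{-1}(\mathfrak m_x^{l+c_2}\cO_{X,x}^{\oplus e})\subset
\mathfrak m_x^{l}(f_*\cO_T)_x\qquad\text{for all } l\ge0 .$$
Hence some $u_i$ is nonzero and has $\mult_xu_i\le mc_1+c_2$.

Next we bound $\nu_j(u_i)$. Let $\Omega$ be an algebraic closure of
$\C(X\times G)$. Extend $\ord_{X\times\partial_j}$ to a valuation $\nu$ of
$\Omega$, with valuation ring $O$. The two projections define points
$\xi\in X(O)$ and $g\in G(\Omega)$, and $\eta=g^{-1}\xi$ is a geometric generic
point of $X$. Let $y_1,\dots,y_d\in T(\Omega)$ be the points over $\eta$. Since
$f$ is generically \'etale, evaluation at these points identifies the fiber of
$f_*\cO_T$ at $\eta$ with $\Omega^d$. So there are $b_{il}\in A_\eta$, depending
only on $\tau$, with
$$u_i(\eta)=\sum_l b_{il}\,w(y_l)^m\,s(y_l).$$
Applying $g$ and using the invariance of $s$, we obtain
$$\widetilde u_i=\sum_l(g\,b_{il})\,(g\,w(y_l))^m\,s(gy_l).$$
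The points $gy_l$ lie over $\xi\in X(O)$, so they belong to $Y(O)$ by the
properness of $\pi$. Thus $\nu$ is defined on the fibers of line bundles at
these points, and $\nu(s(gy_l))\ge0$. The values $\nu(g\,b_{il})$ and
$\nu(g\,w(y_l))$ do not depend on $n$, $m$ or $s$. Hence $\nu_j(u_i)\ge-c_3m$
for a constant $c_3$.

Lemma \ref{lem:multiplier} now applies to the sections $u_i\alpha^{m-1}$ of
$(L^n\otimes A^2)^m$.
\end{proof}

\begin{lem}\label{lem:limitpoint}
Let $x\in X^{ns}(L)$, and let $g$ be an arc at $x$ with $\mu^L(x,g)=0$. Then its
limit $x_0$ lies in $X^{ns}(L)$.
\end{lem}

\begin{proof}
Take $\cE$ and $\sigma_n$ for $x$. For a sufficiently ample $A\in\Pic^G(X)$,
choose maps $\tau_1,\dots,\tau_e:\cE\to A$ that embed $\cE$ as a subbundle of
$A^{\oplus e}$. By \eqref{eq:order}, for each $n$ some $u=\tau_i(\sigma_n)$ has
order at most $c$ along the arc. So $\mult_{x_0}u\le c$. Since $\sigma_n$ is
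invariant, $\widetilde u=\widetilde\tau_i(\sigma_n)$. The poles of
$\widetilde u$ are therefore no worse than those of $\widetilde\tau_i$. Apply
Lemma \ref{lem:multiplier} with $m=1$.
\end{proof}

We can now say exactly which semistable points survive as $n$ grows.

\begin{thm}\label{thm:limit}
Let $X$ be smooth and irreducible, and take a surjective datum. For any $n$, a
point $y\in Y^{ss}(L_n)$ is semistable for all $L_{n'}$ with $n'\ge n$ if and
only if $\pi(y)\in X^{ns}(L)$. Consequently, for $n\gg0$,
\begin{align*}
Y^{ss}_\infty&=Y^{ss}(L_n)\cap\pi^{-1}(X^{ns}(L)),\\
Y^{s}_\infty&=Y^{s}(L_n)\cap\pi^{-1}(X^{ns}(L)).
\end{align*}
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{lem:descent}. Conversely, suppose that
$x=\pi(y)\in X^{ns}(L)$. Let $U=Y_s$ be an affine neighborhood of $y$, with $s$
an invariant section of a power of $L_n$.

Since $x\in X^{as}(L)$, the criterion \ref{say:GHH} for the identity map of $U$
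gives $y\in U^{ss}(\pi^*L)$. So for some $e>0$ there is an invariant section
$s_1$ of $\pi^*L^e$ over $U$ with $s_1(y)\neq0$. By (B), for large $c$ the
section $s_2=s_1s^c$ extends invariantly to $Y$, with affine nonvanishing locus
$U'=U_{s_1}$. On $U'$ the bundle $\pi^*L^e$ is equivariantly trivial.

Choose $y_0$ in the closed orbit of $U'$ contained in the closure of $G'y$. It
is the limit of an arc at $y$ in $U'$, and this arc has weight $0$ for $\pi^*L$.
By Lemma \ref{lem:limitpoint}, $x_0=\pi(y_0)$ lies in $X^{ns}(L)$. Take a bundle
$\cE$ and, for infinitely many $l$, invariant sections $\sigma_l$ of
$\cE\otimes L^l$ that are nonzero at $x_0$. After passing to a subsequence and
twisting $\cE$ by a power of $L$, we may assume that $e$ divides every $l$.

The stabilizer $G'_{y_0}$ is reductive, because the orbit of $y_0$ is affine. It
acts trivially on $L^l_{x_0}$. So $\sigma_l(x_0)$ defines, up to a scalar, a
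nonzero $G'_{y_0}$-fixed vector of $\cE_{x_0}$. By reductivity, some
$G'_{y_0}$-invariant linear form on $\cE_{x_0}$ is nonzero on infinitely many of
these vectors. This form defines an invariant section of $\pi^*\cE^\vee$ on the
closed orbit $G'y_0$. It extends to an invariant section $\tau$ over the affine
variety $U'$.

By (B), for a fixed $c'$ the section $s_2^{c'}\tau$ extends to $Y$ and vanishes
outside $U'$. Then $s_2^{c'}\tau(\sigma_l)$ is an invariant section of a power
of $L_{n(l)}$, where the rational number $n(l)$ tends to infinity with $l$. Its
nonvanishing locus is affine by (A). For infinitely many $l$ this locus contains
$y_0$, and hence $y$. By Lemma \ref{lem:convex}(1), $y$ is semistable for every
$n'\ge n$.

The two formulas follow from this and Lemma \ref{lem:convex}.
\end{proof}

\begin{thm}\label{thm:optimal}
Let $X$ be irreducible, possibly singular. Let $r:X'\to X$ be an equivariant
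projective resolution \cite{Kol}, and put $\Sigma=r((X')^{ns}(r^*L))$.
\begin{enumerate}
\item For every surjective datum, $Y^{ss}_\infty\subset\pi^{-1}(\Sigma)$.
\item For every $x\in\Sigma$ there is a surjective datum, with $G'=G$ and $Y$
flat over $X'$, such that $x\in\pi(Y^s_\infty)$.
\end{enumerate}
In particular $\Sigma$ does not depend on $r$, and $\Sigma=X^{ns}(L)$ if $X$ is
smooth.
\end{thm}

\begin{proof}
(1) Let $Y'$ be the irreducible component of $Y\times_XX'$ that dominates $Y$.
It maps onto both $Y$ and $X'$. Lift $y\in Y^{ss}_\infty$ to $Y'$, pull back the
invariant sections, and apply Lemma \ref{lem:descent} to $Y'\to X'$.

(2) Let $x'\in(X')^{ns}(r^*L)$ lie over $x$, with bundle $\cE$ and sections
$\sigma_n$. Let $P$ be the bundle of one-dimensional quotients of $\cE$. Each
$\sigma_n$ is an invariant section of $\cO_P(1)\otimes L^n$, where we omit
pullbacks. There are only countably many of them, so all of them are nonzero at
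some point $p$ over $x'$. Put $Y=P\times\overline G$, with the diagonal action.

Choose an ample linearized line bundle $N$ on $P$, and a section $u$ of $N$ such
that $P_u$ is an affine neighborhood of $p$. Define $\widetilde u$ on
$P\times G$ as in \ref{say:nu}. By (B), for large $c$ we get an invariant
section $v=\widetilde uz^c$ of the ample bundle $M_0=N\boxtimes\cO(c)$, with
$Y_v\cong P_u\times G$. This set is affine and $G$ acts freely on it, so all
orbits in it are closed.

For large $a$ the bundle $M=M_0^a\otimes\cO_P(1)$ is ample. The invariant
sections $v^a\sigma_n$ of $L_n$ show that $(p,1)$ is stable for infinitely many
$n$. So $(p,1)\in Y^s_\infty$.
\end{proof}

\begin{cor}\label{cor:surjective}
Let $X$ be irreducible.
\begin{enumerate}
\item The inclusion \eqref{eq:hu} holds for every surjective datum if and only
if $\Sigma=X^{ss}(L)$.
\item Suppose that $X$ is smooth. Then $Y^{ss}(L_n)$ is independent of $n\gg0$
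for every surjective datum if and only if $X^{ns}(L)$ is open.
\end{enumerate}
\end{cor}

\begin{proof}
We always have $X^{ss}(L)\subset\Sigma$. So (1) follows from Theorem
\ref{thm:optimal}, (C) and Theorem \ref{thm:main}(1).

If $X^{ns}(L)$ is open, so is $Y^{ss}_\infty$ by Theorem \ref{thm:limit}. By (C)
it equals $Y^{ss}(L_n)$ for large $n$. Conversely, let $x\in X^{ns}(L)$, and
take the datum of Theorem \ref{thm:optimal}(2) with $X'=X$. If its semistable
loci are eventually constant, then $Y^{ss}_\infty$ is open. Since $\pi$ is flat,
$\pi(Y^{ss}_\infty)$ is an open neighborhood of $x$, and it is contained in
$X^{ns}(L)$.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{thm:limit} and Corollary
\ref{cor:surjective}(2) hold for singular $X$, with $\Sigma$ in place of
$X^{ns}(L)$.
\end{rem}

\bigskip
\begin{center}
{\bf II. Infinitely Many Quotients}
\end{center}

\section{Principal bundles and base loci}

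\begin{say}\label{say:baseloci}
We recall some notions from \cite{ELMNP}. Let $Z$ be a smooth irreducible
projective variety, $A$ an ample Cartier divisor, and $N^1(Z)$ the real space of
divisors modulo numerical equivalence. Write $\B(D)$ for the stable base locus
of a $\Q$-divisor $D$. Its {\it augmented} base locus is
$\B_+(D)=\bigcap_{m>0}\B(mD-A)$. The {\it diminished} base locus $\B_-(D)$ of an
$\R$-divisor $D$ is the union of the sets $\B(D+A')$, over all ample
$\R$-divisors $A'$ such that $D+A'$ is a $\Q$-divisor.

For Cartier $D$ we have $\B(nD+A)\subset\B_+(nD+A)\subset\B(2nD+A)$. Hence
\begin{equation}\label{eq:union}
\B_-(D)=\bigcup_{n\ge1}\B(nD+A)=\bigcup_{n\ge1}\B_+(nD+A),
\end{equation}
and both unions are increasing.
\end{say}

\begin{say}\label{say:cones}
For $\zeta\in Z$, let $\cC_\zeta\subset N^1(Z)$ be the closure of the set of
classes of $\Q$-divisors $D'$ with $\zeta\notin\B(D')$. It is a closed convex
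cone, and
$$\zeta\notin\B_-(D)\iff[D]\in\cC_\zeta .$$
The forward implication is clear. For the converse, let $[D']$ be such a class
close to $[D]$. Then $D+A'-D'$ is ample, so $\zeta\notin\B(D+A')$.

A morphism $f$ pulls $\cC_{f(\zeta)}$ back into $\cC_\zeta$. Applying this to
the projections and slices of a product, we see that a class
$\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\beta$ lies in $\cC_{(v,w)}$ if and only
if $\alpha\in\cC_v$ and $\beta\in\cC_w$. On an abelian variety effective
divisors are nef, so every $\cC_w$ is the nef cone.
\end{say}

\begin{say}\label{say:bundle}
Let $G\neq1$, and choose a subgroup $\C^*\subset G$. Let $\widehat Z$ be the
affine cone over $(Z,A)$, and let $X_0$ be the complement of its vertex. Then
$X_0\to Z$ is a principal $\C^*$-bundle. Let
$$p:X=(G\times X_0)/\C^*\longrightarrow Z$$
be the induced principal $G$-bundle. The variety $X$ is smooth and irreducible,
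and it is open in the affine variety $(G\times\widehat Z)/\C^*$. Being
quasi-affine, it has the property that every line bundle on it is ample.
\end{say}

\begin{lem}\label{lem:dictionary}
Let $D$ be a Cartier divisor on $Z$, and give $N=p^*\cO(D)$ its natural
linearization. Then
$$X^{ss}(N)=X^s(N)=p^{-1}(Z\setminus\B_+(D)).$$
\end{lem}

\begin{proof}
All orbits are free and closed, so semistable points are stable. The invariant
sections of $N^m$ are the pullbacks of the sections $s$ of $mD$, and $X_s$ is
affine if and only if $Z_s$ is.

Suppose that $Z_s$ is affine and contains $\zeta$. Choose a section $u$ of $-A$
over $Z_s$ with $u(\zeta)\neq0$. For large $c$, the section $us^c$ extends to a
section of $cmD-A$. So $\zeta\notin\B_+(D)$.

Conversely, let $\zeta\notin\B_+(D)$. There are $m,k>0$, with $kA$ very ample,
and sections $u$ of $mD-kA$ and $v$ of $kA$ that are nonzero at $\zeta$. Then
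$Z_{uv}$ is affine by (A).
\end{proof}

\begin{rem}
For $L=p^*\cO(D)$ the other two loci of Part I are
$$X^{ns}(L)=p^{-1}(Z\setminus\B_-(D)),\qquad X^{as}(L)=X.$$
The first formula follows from Lemma \ref{lem:dictionary}, \eqref{eq:union} and
Theorem \ref{thm:limit}, applied with $\pi=\mathrm{id}$, $M=p^*\cO(A)$ and
$n=0$. The second holds because every arc lies in $G(R)$.
\end{rem}

\section{From algebraic to integral coefficients}

\begin{say}
Let $F\subset\R$ be a number field of degree $d$. Put $F^\vee=\Hom_\Q(F,\Q)$,
and let $F^\vee_\R$ be the space of real linear forms on $F\otimes_\Q\R$. The
inclusion $F\subset\R$ defines an element $\iota\in F^\vee_\R$. The next lemma
singles out the ray through $\iota$ by a positivity condition defined over $\Q$.
\end{say}

\begin{lem}\label{lem:abelian}
There are an abelian variety $W$ of dimension $2d$ and a linear map
$\theta:F^\vee_\R\to N^1(W)$, taking $F^\vee$ to rational classes, such that
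$\theta(\ell)$ is nef if and only if $\ell\in\R_{\ge0}\,\iota$.
\end{lem}

\begin{proof}
Let $W=(\C/\Z[\sqrt{-1}])^{2d}$. A real quadratic form on $\R^{2d}$ extends to a
Hermitian form on $\C^{2d}$. By the Appell--Humbert theorem this defines a class
in $N^1(W)$. The class is rational if the form is rational, and it is nef if and
only if the form is positive semidefinite.

Since $F$ is dense in $F\otimes\R$, there is $\beta\in F$ that is positive under
$\iota$ and negative under every other real embedding. Identify $F\oplus F$ with
$\Q^{2d}$. Let $\theta(\ell)$ be the class of the quadratic form
$$(u,v)\longmapsto\ell(u^2+\beta v^2),\qquad u,v\in F\otimes\R .$$
The algebra $F\otimes\R$ is a product of copies of $\R$ and $\C$. In the factor
given by $\iota$, the values of $u^2+\beta v^2$ are the nonnegative reals. In
every other factor all values occur. So the values of $u^2+\beta v^2$ fill
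exactly the half-space $\{\iota\ge0\}$. A linear form is nonnegative on this
half-space if and only if it is a nonnegative multiple of $\iota$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $V$ be a smooth irreducible projective variety, and let
$\Delta=\sum r_jH_j$ with $H_j$ Cartier and $r_j\in F$. Then there are a smooth
irreducible projective variety $Z$ of dimension $\dim V+3d$, a big Cartier
divisor $D$ on $Z$, a locally closed subvariety $Z^\circ\subset Z$, and a
surjective morphism $q:Z^\circ\to V$ such that
$$\B_-(D)\cap Z^\circ=q^{-1}(\B_-(\Delta)).$$
\end{thm}

\begin{proof}
Let $S=V\times W$, and define $\delta:F^\vee_\R\to N^1(S)$ by
$$\delta(\ell)=\mathrm{pr}_1^*\Big(\sum_j\ell(r_j)[H_j]\Big)
+\mathrm{pr}_2^*\theta(\ell).$$
Take a basis of $F$ consisting of positive numbers, and let
$\ell_1,\dots,\ell_d$ be the dual basis. Then $\iota$ is a positive combination
of the $\ell_i$. After multiplying the $\ell_i$ by a positive integer, each
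$\delta(\ell_i)$ is the class of a Cartier divisor $D_i$. For $a$ in the simplex
$\Pi=\{a\in\R_{\ge0}^d:\sum a_i=1\}$, put $D_a=\sum a_iD_i$.

Let $b=(v,w)\in S$ and $\ell=\sum a_i\ell_i$. By \ref{say:cones},
$[D_a]\in\cC_b$ if and only if $\theta(\ell)$ is nef and
$\sum\ell(r_j)[H_j]\in\cC_v$. By Lemma \ref{lem:abelian}, the first condition
says that $\ell$ is a positive multiple of $\iota$. This happens for exactly one
$a\in\Pi$. For that $a$, the second condition says that $[\Delta]\in\cC_v$. Thus
\begin{equation}\label{eq:ray}
[D_a]\in\cC_b\ \text{ for some } a\in\Pi\iff v\notin\B_-(\Delta).
\end{equation}

Let $D_0$ be an ample Cartier divisor on $S$. Let $h:Z\to S$ be the bundle of
one-dimensional quotients of $\bigoplus_{i=0}^d\cO(D_i)$, and let $D$ be a
tautological divisor. The fiber coordinates $\xi_i$ are sections of $D-h^*D_i$.
For large $k$ the divisor $A=D+kh^*D_0$ is ample. Since
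$(k+1)D\sim A+k\dv\xi_0$, the divisor $D$ is big. Put
$$Z^\circ=\{\xi_0=0,\ \xi_1\cdots\xi_d\neq0\},$$
and let $q$ be its projection to $V$.

Let $\zeta\in Z^\circ$ and $b=h(\zeta)$. For every Cartier divisor $N$ on $S$,
$$H^0(Z,mD+h^*N)=\bigoplus_{m_0+\dots+m_d=m}\xi_0^{m_0}\cdots\xi_d^{m_d}\,
H^0\Big(S,N+\sum_{i=0}^d m_iD_i\Big).$$
The monomials that are nonzero at $\zeta$ are those with $m_0=0$. So for
rational $\epsilon>0$,
\begin{equation}\label{eq:monomial}
\zeta\notin\B(D+\epsilon h^*D_0)\iff
b\notin\B(D_a+\epsilon D_0)\ \text{ for some } a\in\Pi\cap\Q^d .
\end{equation}
By \eqref{eq:union}, $\zeta\notin\B_-(D)$ if and only if the conditions in
\eqref{eq:monomial} hold for all $\epsilon=k/(n+1)$, $n\ge1$.

If they hold, a limit point $a\in\Pi$ of the corresponding rational points
satisfies $[D_a]\in\cC_b$. Conversely, suppose that $[D_a]\in\cC_b$, and fix
$\epsilon$. For a rational $a'\in\Pi$ close to $a$, the $\R$-divisor
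$D_{a'}+\epsilon D_0-D_a$ is ample. So $b\notin\B(D_{a'}+\epsilon D_0)$.

Thus $\zeta\notin\B_-(D)$ if and only if $[D_a]\in\cC_b$ for some $a\in\Pi$. The
theorem now follows from \eqref{eq:ray}.
\end{proof}

\begin{say}\label{say:lesieutre}
{\sl Lesieutre's divisor}.
Let $V$ be the blow-up of $\PP^3$ at nine very general points, with hyperplane
class $H$ and exceptional divisors $E_j$. By \cite[Theorem 1.1]{Les}, there is
an $\R$-divisor $\Delta=H-\sum r_jE_j$ on $V$ such that $\B_-(\Delta)$ is a
Zariski dense countable union of curves. By its construction \cite[\S4]{Les},
the class of $\Delta$ is an eigenvector of an integer matrix for a simple
eigenvalue $\lambda$, and $\lambda+\lambda^{-1}$ is a root of $t^4-3t^3+4t-1$.
So the $r_j$ lie in the real number field $\Q(\lambda)$, which has degree at
most $8$.
\end{say}

\begin{cor}\label{cor:cartier}
There are a smooth irreducible complex projective variety $Z$ of dimension at
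most $27$ and a big Cartier divisor $D$ on $Z$ such that $\B_-(D)$ is not
constructible. In particular it is not closed.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:transfer} to \ref{say:lesieutre}. If $\B_-(D)$ were
constructible, so would be $q(\B_-(D)\cap Z^\circ)=\B_-(\Delta)$. But a dense
constructible subset of a complex threefold is not a countable union of curves.
\end{proof}

\section{A sequence of quotients that does not stabilize}

\begin{thm}\label{thm:infinite}
Let $G\ne1$ be a connected reductive group. There are a smooth irreducible
quasi-affine variety $X$ with a free $G$-action, and ample $G$-linearized line
bundles $L$ and $M$ on $X$, with the following properties. Put
$U_n=X^{ss}(L^n\otimes M)$ for $n\ge1$.
\begin{enumerate}
\item $X^{ss}(L)=X^s(L)\neq\emptyset$, and $U_n=X^s(L^n\otimes M)$ for all $n$.
\item The sequence $U_1\supset U_2\supset\cdots$ is not eventually constant, and
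its intersection is not constructible.
\item The quotients $U_n/G$ fall into infinitely many isomorphism classes.
\end{enumerate}
For $G=\C^*$ one can take $\dim X\le28$, with $M$ the trivial bundle twisted by
a character.
\end{thm}

\begin{proof}
Take $Z$ and $D$ from Corollary \ref{cor:cartier}, and any ample Cartier divisor
$A$ on $Z$. Form $p:X\to Z$ as in \ref{say:bundle}, and put $L=p^*\cO(D)$ and
$M=p^*\cO(A)$. Since $D$ is big, $\B_+(D)\ne Z$. So Lemma \ref{lem:dictionary}
gives (1), together with
$$U_n=p^{-1}\big(Z\setminus\B_+(nD+A)\big).$$
By \eqref{eq:union} these sets decrease, and their intersection is
$p^{-1}(Z\setminus\B_-(D))$. This set is not constructible, which proves (2).

Suppose that $U_m\subsetneq U_n$. Then $U_m/G$ is a proper open subset of
$U_n/G$. An isomorphism $U_n/G\to U_m/G$ would give an endomorphism of $U_n/G$
that is injective but not surjective. This contradicts the Ax--Grothendieck
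theorem \cite{Ax}, and (3) follows.

If $G=\C^*$, then $X=X_0$, and the tautological section trivializes $p^*\cO(A)$
up to a character.
\end{proof}

\begin{rem}
In particular, the finiteness of the set of semistable loci, which holds for
projective varieties \cite{DH} and over affine bases \cite{HHZ}, fails for
quasi-projective varieties already along a single rational segment of ample
linearizations with no strictly semistable points. We have not determined the
smallest dimension in which this can happen.
\end{rem}

\end{document}
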